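# A Complexity-Theoretic Characterization of Iterated Admissibility in Games of Perfect Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern and Pass, following Brandenburger, Friedenberg, and Keisler, characterize the strategies that survive $k$ rounds of *iterated admissibility* (IA) by an epistemic condition with $k$ levels. This does not tell us how many levels are needed, or how hard it is for a player to work out what the condition asks of her. We settle both questions for two-player games of perfect information without chance moves, given by their trees. Deciding whether a strategy, or an outcome, survives IA is EXPTIME-complete, and a tree with $O(n)$ nodes can need more than $2^n$ rounds. If there are no ties in payoffs, IA is known to yield the backward-induction outcome, which can be found in linear time. We show that deciding whether a strategy survives is nevertheless PSPACE-complete. The same results hold for extensive-form rationalizability.

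## 1 Introduction

A strategy is *admissible* if no mixed strategy weakly dominates it. By a result of Pearce [19], this is the same as being a best response to a belief that rules out none of the opponent's strategies. If we repeatedly delete all the inadmissible strategies of all the players, we get *iterated admissibility* (IA). Its counterpart for dynamic games is Pearce's *extensive-form rationalizability* (EFR). These are two standard ways of formalizing forward induction, in which a player interprets an opponent's past moves as rationally as she can.

Samuelson [23] observed that IA asks a player first to consider a strategy possible and later to exclude it. Brandenburger, Friedenberg, and Keisler [5] reconciled these demands by using lexicographic beliefs. Keisler and Lee [15], Lee [17], Yang [26], Perea [20], and Catonini and De Vito [7] refined or modified their account, and Battigalli and Siniscalchi [2] gave an analogous one for EFR. Halpern and Pass [12] characterized $k$ rounds of IA by a formula $\mathit{GRAT}^k_i$ built from an "all I know" operator.

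These results say what a player must believe. To serve as a foundation for IA, they should describe beliefs that a player could actually arrive at. With "all I know", for example, she must determine exactly which strategies are consistent with each lower level of rationality. How many levels are there, and how hard is this to do?

For a payoff matrix the answer is easy: the number of rounds is at most the number of strategies, and each round is a collection of linear programs [9]. The known NP-hardness results for weak dominance come from the freedom to choose the order of deletion [9, 11], which IA does not have (see also [18]). But forward induction is about game trees, and a tree can have exponentially many strategies. Conitzer and Sandholm [9] showed that iterated dominance by pure strategies can take exponentially many rounds in Bayesian games.

For games of perfect information, earlier results suggest that the problem is easy. Without ties, IA and EFR both give the backward-induction outcome [1, 13, 21]. For dominance by pure strategies, Ewerhart [10] bounded the number of rounds in strictly competitive games by the number of outcomes. Brenguier, Raskin, and Sassolas [6], building on Berwanger [4], gave a polynomial-time algorithm for win-lose safety games with a fixed number of players. As far as we know, the complexity of IA and EFR in general trees has not been determined.

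In this paper, we determine it for two players with perfect information and no chance moves. The results are the same for IA and EFR.

| | Rounds, in the worst case | Does a given outcome survive? | Does a given strategy survive? |
|---|---|---|---|
| No ties | at most the number of leaves | linear time [1] | PSPACE-complete |
| Ties allowed | $2^{\Theta(\text{number of nodes})}$ | EXPTIME-complete | EXPTIME-complete |

Since P $\ne$ EXPTIME, the second row rules out a polynomial-time algorithm without any unproved assumption. The first row shows that the equivalence of forward and backward induction conceals a large difference in the reasoning that they require.

The main obstacle is that two pure strategies meet at a single leaf. It is therefore not clear how the justification of one strategy can depend on many moves of another. We start from the familiar idea that declining an outside option reveals what a player expects [3, 16]. We combine many such options so that a player can continue down the tree only if she holds a mixed belief with prescribed probabilities. Such a belief tests many moves of the opponent at once. Roughly speaking, this lets two rounds of deletion simulate one step of an alternating Turing machine.

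## 2 Game Trees, Admissibility, and Extensive-Form Rationalizability

A *game* is a finite tree in which each non-leaf node belongs to Ann ($A$) or Bob ($B$). Each leaf has a rational payoff for each player, written in binary. The game has *no ties* if neither player gets the same payoff at two leaves.

A strategy for player $i$ picks a move at each of $i$'s nodes; $\Sigma_i$ is the set of these strategies. A strategy *allows* a node $h$ if it makes all of its player's moves on the path to $h$. For $Y\subseteq\Sigma_i$, let $Y(h)$ consist of the strategies in $Y$ that allow $h$. A leaf is an *outcome* of $Y_A\times Y_B$ if a strategy in each set allows it.

A *belief* is a probability distribution on the opponent's strategies. A strategy $s\in\Sigma_i(h)$ is *optimal at $h$* against a belief on $\Sigma_{-i}(h)$ if it maximizes $i$'s expected payoff over $\Sigma_i(h)$.

**Definition 2.1.** Let $S^0_i=\Sigma_i$.

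- For IA, $S_i^{k+1}$ consists of the strategies in $S_i^k$ that are not weakly dominated by a mixed strategy with respect to $S^k_{-i}$.
- For EFR, $S_i^{k+1}$ consists of the strategies $s\in S_i^k$ such that, at each node $h$ of $i$ that $s$ allows and for which $S^k_{-i}(h)\neq\emptyset$, $s$ is optimal against some belief on $S^k_{-i}(h)$.

A strategy *survives* if it is in $S_i^\infty=\bigcap_k S_i^k$. We write $S^k=S_A^k\times S_B^k$.

For this formulation of EFR, see [1, 2, 24]. We use two standard facts [19]. The sets $S^k_i$ are nonempty. Also, a strategy is not weakly dominated with respect to $Y$ iff it is a best response to a belief whose support is $Y$. From now on, every statement about $S^k$ applies to both procedures.

A node of $i$ is *idle* if all its children are leaves with the same payoff for $i$. A belief $\mu$ on $\Sigma_{-i}(h)$ *justifies* $s\in\Sigma_i(h)$ at $h$ if the following holds at every non-idle node $h'$ of $i$, at or below $h$, that $(s,\mu)$ reaches with positive probability: against $\mu$ conditioned on $h'$, $s$ does strictly better than every strategy in $\Sigma_i(h')$ that moves differently at $h'$. The conditioned belief then justifies $s$ at $h'$.

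**Lemma 2.2.**

(a) If $s\in S_i^{k+1}$ allows a node $h$ of $i$ and $S^k_{-i}(h)\ne\emptyset$, then $s$ is optimal at $h$ against a belief on $S^k_{-i}(h)$.

(b) If $s\in S_i^k$, and at each non-idle node $h$ of $i$ that $s$ allows, some belief on $S^k_{-i}(h)$ justifies $s$, then $s\in S_i^{k+1}$.

(c) If $S^k$ has only one outcome, then $S^{k+1}=S^k$.

The proofs of this and all other new results are in the appendix.

## 3 The Earlier Characterizations of IA

We recall two results that put ours in context. In the logic of Halpern and Pass, $\mathit{play}_i(s)$ says that $i$ plays $s$, and $\mathit{GRAT}^0_i$ is *true*. The formula $\mathit{GRAT}^{k+1}_i$ says that $i$ is rational and that all she knows about her opponent's strategy is that he satisfies $\mathit{GRAT}^k_{-i}$; failing that, $\mathit{GRAT}^{k-1}_{-i}$; and so on. Formulas are interpreted in *fully measurable LPS structures*, which are finite models in which beliefs are lexicographic sequences of probabilities.

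**Theorem 3.1** [12, Theorem 4.1]. A strategy $s$ of player $i$ survives $k$ rounds of IA iff $\mathit{play}_i(s)\land\mathit{GRAT}^k_i$ holds at some state of a fully measurable LPS structure appropriate for the game.

**Theorem 3.2** [1]. In a game with no ties, the only outcome of $S^\infty$ is the backward-induction outcome.

Theorem 3.2 says nothing about what surviving strategies do off this path, where they can differ from the backward-induction strategies [21]. For strategies, we have the following upper bounds.

**Proposition 3.3.**

(a) In a game with $t$ nodes, deletion stops after $2^{O(t)}$ rounds, and all the sets $S^k$ can be computed in exponential time.

(b) Whether $s\in S_i^k$ can be decided in space polynomial in $k$ and the size of the game.

(c) In a game with no ties and $E$ leaves, $S^E=S^\infty$.

## 4 The complexity of IA

**Theorem 4.1.** For both IA and EFR:

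(a) deciding whether a given strategy survives is EXPTIME-complete;

(b) deciding whether a given leaf is an outcome of $S^\infty$ is EXPTIME-complete;

(c) for each $n$, there is a game with $O(n)$ nodes and payoffs of $O(n)$ bits in which $S^{2^n}\neq S^\infty$.

The theorem follows from a general simulation result. A *rule system* is a relation $R(v,v_0,v_1)$ on $n$-bit strings, given by a Boolean circuit. We require that $R$ be unchanged when any one argument $u$ is replaced by its bitwise complement $\bar u$. This costs nothing, since we can represent a string $u$ by both $0u$ and $1\bar u$. Define

$$G_0=\{0,1\}^n,\qquad G_{k+1}=\{v: R(v,v_0,v_1)\text{ for some }v_0,v_1\in G_k\},\qquad G=\bigcap_k G_k .$$

The sets $G_k$ are decreasing and closed under complementing strings.

**Proposition 4.2.** From $R$ we can compute in polynomial time a game $\Gamma_R$ with a leaf $z^*$, and from each $v$ a strategy $y_v$ for Bob, such that the following hold for all $k\ge1$.

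(a) If $G_{k+1}\ne\emptyset$, then $z^*$ is an outcome of $S^k$, and $y_v\in S^k_B$ for all $v\in G_k$.

(b) If $z^*$ is an outcome of $S^{2k+3}$, then $G_k\neq\emptyset$, and $y_v\in S_B^{2k+3}$ only if $v\in G_k$.

The number of nodes of $\Gamma_R$ and the length of its payoffs are $O(n+|R|)$, where $|R|$ is the size of the circuit.

The rest of this section describes $\Gamma_R$.

**Flags and records.** Strategies encode strings as sets of *flags*. We test such sets by a single equation, using a version of the usual reduction to subset sum [14]. Write $w(f)=\sum_{j\in f}w_j$.

**Lemma 4.3.** Given a circuit that accepts certain subsets of a set $Y$, we can compute in polynomial time a set $I\supseteq Y$ and positive integers $w_j$ ($j\in I$) and $\theta$ such that:

(a) the accepted sets are exactly the sets $f\cap Y$ with $f\subseteq I$ and $w(f)=\theta$, and such an $f$ can be computed from an accepted set in polynomial time;

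(b) $w_j<\theta$ for all $j$, and $w(f)=w_j$ only if $f=\{j\}$.

The size of $I$ and the lengths of the integers are linear in $|Y|$ plus the size of the circuit.

Call $f$ *valid* if $w(f)=\theta$. Let $X=\{0,1\}\times\{1,\dots,n\}\times\{0,1\}$. For $d\in\{0,1\}$ and a string $v$, let $[d,v]\subseteq X$ consist of the triples $(d,i,b)$ such that $b$ is the $i$th bit of $v$. Note that $[d,u]$ and $[d,\bar v]$ are disjoint iff $u=v$. We apply the lemma twice.

- *Bob's system* $(I_B,w^B,\theta_B)$. Take $Y=X\cup\{\mathsf t_0,\mathsf t_1\}$, with two new flags, and accept the sets $\{\mathsf t_d\}\cup[d,\bar v]$. A corresponding valid set *encodes* $(d,v)$. Let $\Lambda_B=\{\mathsf t_0,\mathsf t_1\}$.
- *Ann's system* $(I_A,w^A,\theta_A)$. Take $Y=I_B\cup X'$, where $X'=\{x':x\in X\}$ is a new copy of $X$. Accept the sets $[0,v]\cup[1,v]\cup[0,\bar v_0]'\cup[1,\bar v_1]'$ such that $R(v,v_0,v_1)$. A corresponding valid set *encodes* $(v,v_0,v_1)$. Let $\Lambda_A=X'$.

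In each system there are two flags in $\Lambda$ such that every valid set contains exactly one of them. Identify $I_A$ with $\{1,\dots,m\}$, and let $p=1/(m+1)$.

The following definitions apply to either system. Let $J=(I\setminus\Lambda)\cup\{\bot\}$. A *record* is a pair $(f,c)$ with $f\subseteq I$ and $c\in J\cup\{*\}$. Put

$$\rho(\bot)=0,\qquad \rho(j)=w_j,\qquad \rho(*)=\theta .$$

A record is *tight* if $w(f)=\rho(c)$. By Lemma 4.3, the tight records are the *main* records $(f,*)$ with $f$ valid and the *filler* records $(\{j\},j)$ and $(\emptyset,\bot)$. The *cap* of flag $j$ is $\kappa_j=p/2$ if $j\in\Lambda$ and $\kappa_j=p$ otherwise. Let $W=\sum_j w_j\kappa_j$.

Give the elements $x\in X$ distinct weights $\nu_x\in\{1,2,4,\dots,2^{|X|-1}\}$, and let $\Theta=\nu(X)$. For $j\in I_A$, put $\nu'_j=\nu_x$ if $j=x'$, and $\nu'_j=0$ if $j\notin X'$.

Let $D$ be the maximum of $m+1$, $\Theta$, $\theta_A$, $\theta_B$, $w^A(I_A)$, and $w^B(I_B)$. We write $O_D(t)$ for a quantity of absolute value at most $D^ct$, where $c$ is an absolute constant. Let $N=D^{c_0}$, where $c_0$ is an absolute constant much larger than the finitely many constants $c$ in the proofs.

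**Side branches.** A player's payoff is the sum of the payments made to her along the path. Payments not mentioned are 0.

A *side branch* has parameters $(H,\kappa,\pi,\alpha)$. The player who enters it is its *chooser*, and the other player is its *owner*. The owner picks two bits $\varphi$ and $\beta$; if $\beta=1$, he *boosts*. The chooser then *rewards* or *punishes*, and the game ends.

- The chooser is paid $\pi$ if $\beta=1$ and $H(\varphi-\kappa)$ otherwise, so her last node is idle.
- The owner is paid $\alpha\varphi$ if rewarded and $-1$ if punished.

In a *blank* branch, only $\varphi=0$ is available, $\kappa=1/2$, and $\alpha=0$.

**The tree.** The tree has a trunk

$$a_0,\ b_1,\ a_1,\ \dots,\ b_m,\ a_m,\ h_1,\ h_2,\ h_3,\ z^*,$$

where $a_0$ is the root and $z^*$ is a leaf. Ann moves at the nodes $a_i$ and at $h_2$. Bob moves at the nodes $b_i$ and at $h_1$ and $h_3$. At each of these nodes, the mover can *continue* along the trunk. At $a_0$, $b_i$, and $h_1$, the mover can also *quit*, which ends the game and pays the mover, respectively,

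$$U_A=N^8\tfrac{m+2}{2}+N^7\theta_A+N\Theta-1,\qquad q_i=2(m+1-i)N^6,\qquad U_B=N^3W_A+N^2\theta_B-1 .$$

The remaining moves enter the following side branches.

| Branch | $H$ | $\kappa$ | $\pi$ | $\alpha$ |
|---|---|---|---|---|
| $C_i$, at $a_i$ ($1\le i\le m$) | $N^{16}$ | $(m+1-i)p$ | $2N^{16}$ | $q_i+N^6$ |
| $j\in I_A$, at $h_1$ | $N^6$ | $\kappa^A_j$ | $q_j+N^6$ | $(N^7w^A_j+N\nu'_j)/p$ |
| $j\in J_A$, at $h_2$ | $N^6$ | $\kappa_j^B$ | $\big(N^7(\theta_A-\rho_A(j))+N\Theta\big)/p$ | $N^2w^B_j/p$ |
| $j\in J_B$, at $h_3$ | $N$ | $1/2$ | $N^2(\theta_B-\rho_B(j))/p$ | $N\nu_j/p^2$ |

The branches $j\notin I_B$ at $h_2$ and $j\notin X$ at $h_3$ are blank. In every branch, $\pi\ge2H$. There are four further payments.

- At $h_1$, Ann is paid $N^8\gamma$, where $\gamma=j$ if Bob enters branch $j$ and $\gamma=m+1$ if he continues. We put $\gamma=0$ if he quits anywhere.
- At $h_2$, Bob is paid $N^3\rho_A(c)$, where $c$ is Ann's move and $*$ means continuing.
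- At $h_3$, Ann is paid $N^3(\rho_B(c)-W_B)$, where $c$ is Bob's move.
- At $z^*$, Bob is paid 1.

A strategy of Ann that allows $h_1$ has a record $(f,c)$. Here $f$ is the set of branches at $h_1$ in which she sets $\varphi=1$, and $c$ is her move at $h_2$. If $c=*$, let $e\subseteq X$ be the set of branches at $h_3$ in which she sets $\varphi=1$. The strategy is *exact* if its record is main and $e=\{x:x'\notin f\}$. If $f$ encodes $(v,v_0,v_1)$, this says that $e=[0,v_0]\cup[1,v_1]$.

Similarly, a strategy of Bob that allows $h_2$ has a record, given by his flags in the branches at $h_2$ and his move at $h_3$. The strategy $y_v$ allows $z^*$, sets $\varphi=1$ in every $C_i$, has a main record encoding $(0,v)$, never boosts, and always punishes.

Intuitively, the nodes above $h_1$ force Ann to regard Bob's move at $h_1$ as uniformly distributed. Declining to quit then forces $w(f)\ge\rho(c)$ on her record. By passing up the branches at $h_1$, Bob reveals that he gives each of her flags a probability at most its cap. This squeezes his belief onto tight records. He can collect the payment for his own flag $j$ often enough only if the main records in his belief avoid $j$. The same argument applies to Ann at $h_2$. Thus $y_v$ needs a strategy of Ann encoding a rule $(v,v_0,v_1)$, and that strategy needs strategies of Bob encoding both $v_0$ and $v_1$.

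## 5 Using centipedes to remove ties

The game $\Gamma_R$ relies on idle nodes, where either move remains plausible forever. By Proposition 3.3(c), nothing like this is possible without ties. We can still keep both moves plausible for polynomially many rounds.

**Theorem 5.1.** For both IA and EFR, deciding whether a given strategy survives in a game with no ties is PSPACE-complete.

We replace each idle node by a centipede game [22] with very small stakes. We also give Ann an initial alternative, a further centipede that acts as a clock. It runs out before the small centipedes do. From then on, Ann does not enter $\Gamma_R$, so no more of Bob's plans there are deleted, and they retain the result of the computation.

Combining the theorems with Theorem 3.1 gives the complexity of the "all I know" characterization.

**Corollary 5.2.** Given a game tree, a strategy $s$, and $k$, deciding whether $\mathit{play}_i(s)\land \mathit{GRAT}^k_i$ is satisfiable in a fully measurable LPS structure appropriate for the game is PSPACE-complete if $k$ is written in unary. It is EXPTIME-complete if $k$ is written in binary.

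## 6 Discussion

The lower bounds apply to every epistemic characterization of IA or EFR, however it represents beliefs. In particular, no characterization can give each surviving strategy a certificate of polynomial size that is checkable in polynomial time, unless NP = EXPTIME. For games with no ties, the same holds unless NP = PSPACE.

Theorem 5.1 also bears on Samuelson's concern. In its games, the hard question is what Bob does after a move that no surviving strategy of Ann makes. His behavior there is justified entirely by deleted strategies. Keeping track of such strategies, as lexicographic beliefs do, is what accounts for the gap between the two entries on outcomes and strategies in the first row of our table.

Our proofs use payoffs of linearly many bits, and they use dominance by mixed strategies. We do not know the complexity when payoffs are written in unary, or when only pure strategies may dominate.

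## A Proofs

### A.1 Proofs of Lemma 2.2 and Proposition 3.3

**Proof of Lemma 2.2.** For EFR, (a) is the definition. For IA, $s$ is a best response to a belief with support $S^k_{-i}$. Changing $s$ only from $h$ on cannot help, so $s$ is optimal at $h$ against this belief conditioned on $h$.

For (b), let $\mu$ justify $s$ at $h$, and let $s'\in\Sigma_i(h)$. The expected advantage of $s$ over $s'$ is a sum over the nodes where $s'$ first departs from $s$. Each term is the probability of reaching the node times the conditional advantage there. All terms are nonnegative, and the term for $h$, if present, is positive. So $s$ is optimal at $h$, and strictly better than any $s'$ that moves differently at $h$. Optimality at idle nodes is automatic, so this proves (b) for EFR.

For IA, suppose that $\sigma$ weakly dominates $s$. Since their payoffs differ, some strategy in the support of $\sigma$ first departs from $s$ at a non-idle node. Take such a node $h$ of least depth. Every strategy in the support allows $h$. So $\sigma$ does strictly worse than $s$ against the belief that justifies $s$ at $h$, a contradiction.

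For (c), whether $s\in S_i^k$ is retained depends only on the leaves it reaches against the strategies in $S^k_{-i}$. These are the same for all $s\in S^k_i$, and some $s$ is retained. ∎

**Proof of Proposition 3.3.** For (a), there are $2^{O(t)}$ strategies, and each deletion test consists of linear programs of exponential size.

For (b), represent a mixed strategy by the vector $x$ of probabilities with which it allows each node. These vectors form a polytope with a linear number of constraints, and payoffs are linear in $x$ [25].

For IA, $s$ is dominated iff some vertex of the polytope cut out by the further constraints $u_i(x,s')\ge u_i(s,s')$, for $s'\in S^k_{-i}$, makes one of these constraints strict. For EFR, the minimax theorem shows that $s$ fails at $h$ iff there is a solution with $\epsilon>0$ to $x(h)=1$ and $u_i(x,s')\ge u_i(s,s')+\epsilon$, for $s'\in S^k_{-i}(h)$. The largest $\epsilon$ is attained at a vertex.

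In both cases a vertex is determined by polynomially many constraints, so it has polynomial length. We enumerate all rational vectors of that length and all $s'$, and test $s'\in S^k_{-i}$ recursively. Each level of the recursion uses polynomial space.

For (c), suppose that $S^k$ has at least two outcomes. Let $h$ be a deepest node at which paths to them split, and let $i$ move at $h$. Each move at $h$ that lies on such a path leads to just one outcome of $S^k$. Let $z$ and $z'$ be two of these, with $z$ worse for $i$. A strategy in $S^k_i$ that allows $z$ reaches $z$ against all of $S^k_{-i}(h)$, and similarly for $z'$. By Lemma 2.2(a), $z$ is not an outcome of $S^{k+1}$. So $S^E$ has one outcome, and Lemma 2.2(c) applies. ∎

### A.2 Flags and records

**Proof of Lemma 4.3.** We may assume that the circuit uses NAND gates. We write equations in 0/1 variables, starting with one variable for each input and gate.

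1. For a gate $z$ with inputs $x,y$, write $x+y+2z-u=2$, with $u$ new. This is solvable iff $z=\mathrm{NAND}(x,y)$.
2. Set the output variable equal to 1.
3. For each variable $x$ so far, write $x-x^\circ=0$, with $x^\circ$ new.
4. For each variable $x$ so far, write $x+\tilde x=1$, with $\tilde x$ new.

Let $I$ be the set of variables. The accepted inputs are those that extend to a solution, and the extension is easy to compute. Every solution has $|I|/2$ ones. By steps 3 and 4, different variables have different columns of coefficients.

Multiply the $r$th equation by $10^r$ and add, obtaining $\sum_j a_jx_j=b$. The two sides of an equation differ by less than 10, so the sum is equivalent to the system. For the same reason, the $a_j$ are distinct.

Put $L=1+|b|+\sum_j|a_j|$, $w_j=3L+a_j$, and $\theta=3L|I|/2+b$. Then $w(f)=\theta$ iff $|f|=|I|/2$ and $a(f)=b$, which gives (a). The $w_j$ are distinct and lie strictly between $2L$ and $4L$, while $\theta>5L$. This gives (b). ∎

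The next two lemmas apply to either player's system.

**Lemma A.1.** Let $\lambda$ be a distribution on valid sets under which each flag in $\Lambda$ has probability $1/2$. There is a distribution $\hat\lambda$ on tight records such that:

- each main record $(f,*)$ has probability $p\lambda(f)$;
- $\Pr[j\in f]=\kappa_j$ for all $j$, and $\mathbf E[\rho(c)]=W$;
- $\Pr[c=j]=p$ for each $j\in I\setminus\Lambda$ that lies in no set in the support of $\lambda$.

**Proof.** Give the main records the stated probabilities. For $j\in I\setminus\Lambda$, give $(\{j\},j)$ probability $p(1-\lambda\{f:j\in f\})$. The total so far is at most $p(1+m)=1$; give the rest to $(\emptyset,\bot)$. The flags have the required probabilities, and tightness gives $\mathbf E[\rho(c)]=\mathbf E[w(f)]=W$. ∎

**Lemma A.2.** Consider a distribution on records, all satisfying $w(f)\ge\rho(c)$. Suppose that $\Pr[j\in f]\le\kappa_j+\eta$ for all $j$, where $0\le\eta=O_D(N^{-3})$. Let $M$ be the event that the record is main, and let $\Delta=W+\eta\,w(I)-\mathbf E[\rho(c)]$. Then $\Delta\ge0$, and:

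(a) $p/2-2\Delta\le\Pr[M,\ j\in f]\le p/2+\eta$ for $j\in\Lambda$;

(b) $p-4\Delta\le\Pr[M]\le\Pr[c=*]\le p+2\eta+\Delta$;

(c) if $g$ is a nonnegative function on $J\cup\{*\}$ with $g(\bot)=0$ and $g=O_D(N^2)$, then

$$\mathbf E[N^3\rho(c)+g(c)]\le N^3W+p\sum_c g(c)-\sum_{j\in I\setminus\Lambda}g(j)\Pr[M,\ j\in f]-\tfrac12N^3\Delta+O_D(1).$$

**Proof.** We have

$$\Delta=\sum_j w_j\big(\kappa_j+\eta-\Pr[j\in f]\big)+\mathbf E[w(f)-\rho(c)],$$

and all the terms are nonnegative. Since the weights are positive integers, $\Pr[j\in f]\ge\kappa_j-\Delta$, and the record fails to be tight with probability at most $\Delta$.

A tight record that contains a flag in $\Lambda$ is main, which gives (a). Adding (a) for two flags of which every valid set contains exactly one gives $p-4\Delta\le\Pr[M]\le p+2\eta$. This gives (b).

A tight record with $c=j\in I\setminus\Lambda$ contains $j$. Hence

$$\Pr[c=j]+\Pr[M,\ j\in f]\le p+\eta+\Delta .$$

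Together with (b), this bounds $\mathbf E[g(c)]$ by the two sums in (c) plus $O_D(N^2)(\eta+\Delta)$. Finally, $N^3\mathbf E[\rho(c)]=N^3W-N^3\Delta+O_D(1)$, and the coefficient $O_D(N^2)$ of $\Delta$ is less than $N^3/2$. ∎

### A.3 Proof of Proposition 4.2(a)

A strategy of Ann is *$k$-good* if it does not quit and one of the following holds:

- it enters some $C_i$;
- it allows $h_1$ and has a filler record;
- it is exact, and its record encodes some $(v,v_0,v_1)$ with $v_0,v_1\in G_k$.

A strategy of Bob is *$k$-good* if all of the following hold:

- it does not quit;
- it sets $\varphi=1$ in $C_i$ exactly when $i<\gamma$;
- if $\gamma=m+1$, its record is a filler, or is main and encodes some $(d,v)$ with $v\in G_k$.

Boosts, rewards, and punishments are unrestricted.

We show by induction that if $G_k\ne\emptyset$, then all $k$-good strategies are in $S^k$. This implies part (a). The case $k=0$ is trivial. Suppose that $G_{k+1}\neq\emptyset$ and that $s$ is $(k+1)$-good. Then $s$ is $k$-good, and hence in $S^k$. By Lemma 2.2(b), it suffices to justify $s$ at its nodes by beliefs on $k$-good strategies. Each comparison below holds with a margin of at least 1.

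We use two kinds of distributions, both satisfying the hypothesis of Lemma A.1.

- For $v\in G_{k+1}$, choose $v_0,v_1\in G_k$ with $R(v,v_0,v_1)$. Let $\lambda_v$ be uniform on two valid sets of Ann that encode $(v,v_0,v_1)$ and $(v,\bar v_0,\bar v_1)$. For the corresponding exact strategies, each $x\in X$ lies in $e$ with probability $1/2$.
- For $v_0,v_1\in G_k$, let $\lambda_{v_0,v_1}$ be uniform on two valid sets of Bob that encode $(0,v_0)$ and $(1,v_1)$.

All the records that Lemma A.1 produces from these belong to $k$-good strategies.

In the beliefs below, the opponent boosts only where we say so. In a branch that the opponent chooses, he or she rewards the move that $s$ makes there and punishes the other moves. Then $s$ gets $\alpha\varphi\ge0$ in that branch rather than $-1$. Every side branch is chosen by some $k$-good strategy, so this justifies $s$ in all the branches that it owns. It remains to consider the trunk.

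*Case 1: $s$ is Bob's, at $b_i$ with $i<\gamma$.* He believes that Ann enters $C_i$. He gets $q_i+N^6$ rather than $q_i$.

*Case 2: $s$ is Bob's and $\gamma=j\le m$, at $h_1$ or at $b_i$ with $i\ge j$.* He believes that Ann allows $h_1$ and boosts in branch $j$ there. He gets $q_j+N^6$. Quitting at such a node $b_i$ gives at most $q_j$, and any other move at $h_1$ gives at most $N^6$.

*Case 3: $s$ is Bob's and $\gamma=m+1$, at $h_1$ and $h_3$.* Let $(f,c)$ be his record. The sets in the support of $\lambda_v$ meet $I_B$ exactly in $[0,v]\cup[1,v]$. So we can choose $v\in G_{k+1}$ such that they are disjoint from $f$. Indeed, if $f$ encodes $(d,v)$, take this $v$. If $|f|\le1$, then for any $u\in G_{k+1}$, either $u$ or $\bar u$ works.

Bob believes that Ann's record is distributed as $\hat\lambda_v$. If $c\ne*$, he also believes that she boosts in branch $c$ at $h_3$.

At $h_3$, an unboosted branch gives him at most 0, continuing gives 1, and a boosted branch gives at least $N^2$. So his move there is strictly best. By Lemma A.1, Ann enters each branch $j\in f$ with probability $p$ and continues with probability $p$. His expected payoff at $h_1$ is therefore at least

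$$N^3W_A+N^2w^B(f)+N^2(\theta_B-\rho_B(c))=U_B+1 .$$

Quitting gives $U_B$, and each branch at $h_1$ gives 0.

*Case 4: $s$ is Ann's and enters $C_i$.* She believes that Bob boosts in $C_i$. She gets $2N^{16}$, and any other course gives at most $N^{16}$.

*Case 5: $s$ is Ann's and allows $h_1$.* Let $(f,c)$ be her record. She believes that $\gamma$ is uniform on $\{1,\dots,m+1\}$. We specify her belief conditional on $\gamma=m+1$, and write $V$ for her expected payments from $h_2$ on.

If $c\neq*$, she believes that Bob boosts in branch $c$ at $h_2$. Then $pV=N^7(\theta_A-\rho_A(c))+N\Theta$, and any other move at $h_2$ gives at most $N^6$.

If $c=*$, let $f$ encode $(v,v_0,v_1)$. She believes that Bob's record is distributed as $\hat\lambda_{v_0,v_1}$. His main records avoid $e=[0,v_0]\cup[1,v_1]$. So Lemma A.1 gives $pV=N\nu(e)=N(\Theta-\nu'(f))$, and $V\geq1$. Each branch at $h_2$ gives at most 0.

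In both cases, her expected payoff at $a_0$ is

$$N^8\tfrac{m+2}{2}+N^7w^A(f)+N\nu'(f)+pV=U_A+1 .$$

Quitting gives $U_A$. Entering $C_i$ gives 0, since $\Pr[\gamma>i]=(m+1-i)p$. ∎

### A.4 Proof of Proposition 4.2(b)

Assume that $z^*$ is an outcome of $S^{2k+3}$, and consider only rounds up to $2k+3$. In these rounds each trunk node is allowed by remaining strategies of both players, so Lemma 2.2(a) applies there.

For use in Section A.6, we note that the argument tolerates three changes: $\Gamma_R$ may be a subgame of a larger game; the chooser's last node in a side branch may be replaced by a subtree; and payoffs may be perturbed by up to $1/4$. About a side branch we use only that the chooser gets the stated payment and that the owner gets at most $\alpha\varphi$. The perturbations are absorbed in the error terms.

**Step 1.** *A strategy in $S^1_B$ with $\gamma>i\ge 1$ sets $\varphi=1$ in $C_i$.*

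Otherwise, every leaf below $b_i$ that it allows gives Bob at most $q_i-N^6$. Quitting at $b_i$ is then strictly better against every belief.

**Step 2.** *The record of any strategy in $S^2_A(h_1)$ satisfies $w^A(f)\ge\rho_A(c)$.*

Let $r\ge1$ and $s\in S_A^{r+1}(h_1)$. Take a belief on $S^r_B$ against which $s$ is optimal at $a_0$. All payoffs of $s$ are $O_D(N^8)$. Let $E_i$ be the event that Bob allows $a_i$. Switching to $C_i$ does not help Ann, so

$$N^{16}\Big(\Pr[E_i,\ \varphi=1\text{ in }C_i]-(m+1-i)p\Pr[E_i]\Big)\le O_D(N^8).$$

By Step 1, it follows that

$$\Pr[\gamma>i]\le(m+1-i)p+O_D(N^{-8}).$$

This also holds trivially for $i=0$.

Let $V$ be Ann's expected payments from $h_2$ on, conditional on $\gamma=m+1$; put $V=0$ if this event has probability 0. Put $g_0=0$ and $g_{m+1}=V$. For $1\le j\le m$, let $g_j$ be the parameter $\alpha$ of branch $j$ at $h_1$ if $j\in f$, and 0 otherwise. All these numbers are $O_D(N^7)$. Ann's expected payoff is at most

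$$\mathbf E[N^8\gamma+g_\gamma]=\sum_{i=0}^m\Pr[\gamma>i]\,(N^8+g_{i+1}-g_i).$$

Each factor in parentheses lies between $N^8/2$ and $2N^8$. So this sum exceeds its value for uniform $\gamma\in\{1,\dots,m+1\}$ by at most $O_D(1)$. Since Ann does not quit, we get

$$N^7\big(w^A(f)-\theta_A\big)+N\big(\nu'(f)-\Theta\big)+pV\ge-O_D(1).\tag{1}$$

Moreover, $\Pr[\gamma=m+1]>0$. Otherwise the bound on her payoff would drop by at least $pN^8/2$, and so fall below $U_A$.

If $c\ne*$, then $pV\le N^7(\theta_A-\rho_A(c))+N\Theta$. If $c=*$, then $V=O_D(N^3)$. In either case, (1) gives $N^7(w^A(f)-\rho_A(c))\ge-O_D(N^3)$. The claim follows because $w^A(f)-\rho_A(c)$ is an integer.

**Step 3.** *The record of any strategy in $S_B^3(h_2)$ satisfies $w^B(f_B)\ge\rho_B(c_B)$.*

Let $r\ge2$, and let $y\in S_B^{r+1}(h_2)$ have record $(f_B,c_B)$. Take a belief on $S_A^r(h_1)$ against which $y$ is optimal at $h_1$, and let $(f,c)$ be Ann's random record. The strategy $y$ earns $O_D(N^3)$, while branch $j$ at $h_1$ earns at least $N^6(\Pr[j\in f]-\kappa^A_j)$. By this and Step 2, Lemma A.2 applies.

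Put $g(j)=N^2w^B_j/p$ for $j\in f_B$, put $g(*)=N^2(\theta_B-\rho_B(c_B))/p+1$, and put $g=0$ otherwise. Then $y$ earns at most $\mathbf E[N^3\rho_A(c)+g(c)]$. Since Bob does not quit, Lemma A.2(c) gives

$$N^2\big(w^B(f_B)-\rho_B(c_B)\big)+O_D(1)\ \ge\ N^2\sum_{j\in f_B}\Pr[M,\ j\in f]+\tfrac12N^3\Delta .\tag{2}$$

The right side is nonnegative, which proves the claim.

Inequality (2) has two further consequences. First, $\Delta=O_D(1/N)$. Second, if Bob's record is tight, then $\Pr[M,\ f\cap f_B\ne\emptyset]=O_D(N^{-2})$.

Let $\mathcal A^r$ be the set of $v$ such that some exact strategy in $S^r_A$ has a record encoding a triple $(v,v_0,v_1)$. Let $\mathcal B^r$ be the set of $v$ such that some strategy in $S^r_B(h_2)$ has a main record encoding $(0,v)$ or $(1,v)$.

**Step 4.** *Let $r\ge3$, and let $s\in S^{r+1}_A(h_1)$ have a main record $(f,*)$ encoding $(v,v_0,v_1)$. Then $\nu'(f)+\nu(e)\ge\Theta$. If equality holds, then $s$ is exact and $v_0,v_1\in\mathcal B^r$.*

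Condition the belief from Step 2 on $\gamma=m+1$. Then $s$ is optimal at $h_2$ against the resulting belief. It earns $O_D(N^3)$ from there on, while branch $j\in I_B$ earns at least $N^6(\Pr[j\in f_B]-\kappa^B_j)$, where $(f_B,c_B)$ is now Bob's random record. By this and Step 3, Lemma A.2 applies to Bob's records.

Put $g(x)=N\nu_x/p^2$ for $x\in e$, and $g=0$ otherwise. Then $V\le\mathbf E[N^3\rho_B(c_B)+g(c_B)]-N^3W_B$. Substituting the bound of Lemma A.2(c) into (1), and using $w^A(f)=\theta_A$, we get

$$N\big(\nu'(f)+\nu(e)-\Theta\big)+O_D(1)\ \ge\ N\sum_{x\in e}\Pr[M,\ x\in f_B]+\tfrac12pN^3\Delta .$$

This proves the inequality.

Suppose that equality holds. By uniqueness of binary expansions, $e=\{x:x'\notin f\}$, so $s$ is exact. We also get $\Delta=O_D(N^{-3})$ and $\Pr[M,\ f_B\cap e\neq\emptyset]=O_D(1/N)$.

By Lemma A.2(a), for each $d$ the event that Bob's record is main and contains $\mathsf t_d$ has probability at least $p/2-2\Delta$. So some such record in the support avoids $e$. If it encodes $(d,u)$, then $[d,\bar u]$ is disjoint from $[d,v_d]$. Hence $u=v_d$, and $v_d\in\mathcal B^r$.

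**Step 5.** *Let $r\ge4$. If some $y\in S^{r+1}_B$ allows $z^*$, then $\mathcal A^r\neq\emptyset$. Moreover, $\mathcal B^{r+1}\subseteq\mathcal A^r$.*

Take the belief from Step 3, for which $\Delta=O_D(1/N)$. By Lemma A.2(b), both $\Pr[M]$ and $\Pr[c=*]$ are $p+O_D(1/N)$. In particular, $h_3$ is reached with positive probability, so $y$ is optimal there. Continuing at $h_3$ pays 1, while branch $x\in X$ pays at least $N(\Pr[x\in e\mid c=*]-1/2)$. It follows that

$$\Pr[M,\ x\in e]\le p/2+O_D(1/N).$$

Combining this with Lemma A.2(a), we have

$$\mathbf E\big[\mathbf 1_M\,(\nu'(f)+\nu(e)-\Theta)\big]=\sum_{x\in X}\nu_x\big(\Pr[M,\ x'\in f]+\Pr[M,\ x\in e]-\Pr[M]\big)\le O_D(1/N).$$

By Step 4, $\nu'(f)+\nu(e)-\Theta$ is a nonnegative integer on $M$, and it is 0 only for exact strategies. So Ann's strategy is exact with probability at least $p-O_D(1/N)$, and $\mathcal A^r\ne\emptyset$.

Now suppose that $y$ has a main record encoding $(d,v)$. By the second consequence of (2), some exact strategy in the support has $f\cap f_B=\emptyset$. If $f$ encodes $(u,v_0,v_1)$, then $[d,u]$ is disjoint from $[d,\bar v]$. Hence $u=v$, and $v\in\mathcal A^r$.

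**Conclusion.** Trivially $\mathcal B^3\subseteq G_0$. If $\mathcal B^{2j+1}\subseteq G_{j-1}$ and $1\le j\le k$, then Steps 4 and 5 give

$$\mathcal B^{2j+3}\subseteq\mathcal A^{2j+2}\subseteq G_j .$$

Thus $y_v\in S^{2k+3}_B$ implies $v\in G_k$. Step 5 also gives $\mathcal A^{2k+2}\ne\emptyset$, so $G_k\neq\emptyset$. ∎

### A.5 Proof of Theorem 4.1

The upper bounds follow from Proposition 3.3(a). By Proposition 4.2, $z^*$ is an outcome of $S^\infty$ iff $G\ne\emptyset$. If $G\neq\emptyset$, then $y_v$ survives iff $v\in G$.

Alternating polynomial space equals EXPTIME [8]. Fix an alternating polynomial-space machine and an input, with initial configuration $u^*$. We may assume that each non-halting configuration has two successors. We may also assume that configurations carry a step counter, so that all computations from all configurations halt. Let $R(u,u_0,u_1)$ hold if

- $u$ is universal and $u_0,u_1$ are its two successors; or
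- $u$ is existential and $u_0=u_1$ is one of its successors; or
- $u$ is halting and accepting, and $u_0=u_1=u$.

Configurations from which the machine accepts lie in every $G_k$. By induction on the remaining time, all other strings leave $G_k$ once $k$ exceeds the length of the longest computation. So $G\ne\emptyset$, and $y_{u^*}$ survives iff the input is accepted. This proves (a).

For (b), change the last rule to require $u_0=u_1=u^*$. As before, $G$ contains only configurations from which the machine accepts. If the input is accepted, it contains all of them. Conversely, suppose that $G\neq\emptyset$. Following rules within $G$ leads to a halting accepting configuration, and then to $u^*$. So $G\neq\emptyset$ iff the input is accepted.

For (c), read $(n+1)$-bit strings as integers, and let $t=2^{n+1}-1$. Take the rules $(t,t,t)$ and $(u,u-1,u-1)$ for $0<u<t$. The circuit has size $O(n)$. We have $G=\{t\}$ and $t-1\in G_{t-1}$. So $y_{t-1}$ is in $S_B^{t-1}\subseteq S_B^{2^n}$ but does not survive. ∎

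### A.6 Proofs of Theorem 5.1 and Corollary 5.2

Membership in PSPACE follows from Proposition 3.3(b) and (c).

Alternating polynomial time equals PSPACE [8]. The first rule system of Section A.5, applied to such a machine, has $G\ne\emptyset$ and $G=G_{k_0}$ for a polynomially bounded $k_0\geq1$. It is PSPACE-hard to decide whether $v\in G$ for such systems. Let $T=2k_0+3$ and $\delta=1/(8(T+4))$.

**Centipedes.** In a *centipede of length $L$*, the players alternate at nodes $1,\dots,L$, where they either stop or go on. Outcome $\ell\le L$ is stopping at node $\ell$, and outcome $L+1$ is that nobody stops. Outcome $\ell$ pays $(\ell+2)\delta$ to the player who moves at the nodes with the parity of $\ell$, and $\ell\delta$ to the other player.

For $1\le\ell\le L+2$, *plan $\ell$* is available to the player with the parity of $\ell$. It goes on before node $\ell$, and stops at node $\ell$ if there is one. For $\ell\le L+1$, plan $\ell$ is justified at all its nodes by the opponent's plan $\ell+1$, with a margin of at least $\delta$.

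**The game.** We modify $\Gamma_R$ in three ways.

1. Replace each chooser's last node by a centipede of length $T+1$, called an *ending*, in which the chooser moves first. Outcome 1 counts as punishing and all other outcomes as rewarding. The centipede payments, which are at most $1/8$, are added to the old ones.
2. Add a new root, at which Ann chooses between this game and the *clock*. The clock is a centipede of length $T$ in which Bob moves first. In it, Ann is also paid $Z$ at outcome 1 and $-Z$ at every other outcome. Here $Z$ exceeds the absolute value of every payoff of $\Gamma_R$ by at least 2.
3. Let $Q$ be a common denominator of $\delta$ and all the payoffs, and let $E$ be the number of leaves. Add $t/(Q(E+1))$ to both payoffs at the $t$th leaf.

The last change removes all ties and moves each payoff by less than $\delta$. Payoffs in the copy of $\Gamma_R$ differ from the original ones by less than $1/4$. Extend $y_v$ by using plan 1 or plan 2 in each ending, and plan 1 in the clock.

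**Good strategies last until the clock runs out.** We add two requirements to the definition of $k$-good. The plans used in endings must have numbers at most $T+3-k$, and the plan used in the clock must have number at most $T+2-k$. A strategy of Ann that chooses the clock and meets this bound also counts as $k$-good.

We claim that Ann's $k$-good strategies are in $S^k$ for $k\le T$, and that Bob's are in $S^k$ for $k\le T+1$. We repeat the induction of Section A.3, with the following additions for a $(k+1)$-good strategy $s$.

In each ending in which $s$ uses plan $\ell$, the opponent is believed to use plan $\ell+1$, which meets the bound for $k$. The exception is that an opponent who is to punish uses plan 1. If $s$ is the owner, then $\ell\ge2$, so this does reward it. The comparisons in Section A.3 had margin 1, so they still hold. The comparisons within endings hold because their margin is at least $\delta$.

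We must also justify $s$ in endings that these beliefs do not reach. Every side branch is chosen by a $k$-good strategy. Every available move of its owner is also made by a $k$-good strategy that allows the branch. Indeed, boosts are unrestricted, and each non-blank flag takes both values under the distributions used in Section A.3. So every ending that $s$ allows is allowed by a $k$-good strategy of the opponent that uses plan $\ell+1$ there.

In the clock, plan $\ell$ is likewise justified by plan $\ell+1$. At the new root, choosing the clock is justified by Bob's plan 1. Choosing $\Gamma_R$ is justified by the belief used at $a_0$, with Bob using plan 3 in the clock. That plan meets the bound for $k\le T-1$, which is all that Ann's claim needs. This proves the claim.

**The clock runs out.** We show by induction on $r\le T$ that every outcome of $S^r$ in the clock has number at most $T+1-r$. This is trivial for $r=0$. Assume it for $r<T$, and let $\ell=T-r$. Suppose that a profile in $S^{r+1}$ goes on at node $\ell$. Against every strategy in $S^r$ that allows this node, the mover's strategy then yields outcome $\ell+1$. This is worse for the mover than stopping, contradicting Lemma 2.2(a).

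Ann's strategy of choosing the clock and using plan 2 is $T$-good, so it is in $S^T_A$. It follows that every strategy in $S_B^T$ stops at node 1 of the clock. By Lemma 2.2(a), every strategy in $S_A^{T+1}$ chooses the clock. So $S^{T+1}$ has a single outcome, and $S^{T+1}=S^\infty$ by Lemma 2.2(c).

**Correctness.** If $v\in G$, then $y_v$ is $(T+1)$-good, so it survives. Conversely, suppose that $y_v$ survives. Since $G\neq\emptyset$, there are $T$-good strategies of both players that allow $z^*$, so $z^*$ is an outcome of $S^T$. As $T=2k_0+3$, the argument of Section A.4 gives $v\in G_{k_0}=G$. This proves Theorem 5.1. ∎

For Corollary 5.2, Theorem 3.1 turns the question into whether $s\in S_i^k$ for IA. The upper bounds are Proposition 3.3(b) and (a). For unary $k$, hardness follows from Theorem 5.1, taking $k$ to be the number of leaves. For binary $k$, it follows from Theorem 4.1(a), taking $k$ to be the total number of strategies. ∎
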